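\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem*{lemma}{Lemma}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{Ambiskew Hopf algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short and complete proof is given of the theorem of Brown and Macauley
which describes when the Hopf structure of an algebra $R$ extends to an
ambiskew polynomial algebra over $R$ with skew primitive variables. The
variables are normalised at the outset, necessity and sufficiency are
proved together, and the antipode is obtained without reference to the
defining relations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ambiskew algebras}\label{ambiskew}
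Let $R$ be an algebra over a field $k$. Given a $k$-algebra automorphism
$\sigma$ of $R$, a central element $h\in R$ and a scalar $\xi\neq 0$, the
\emph{ambiskew polynomial algebra} $A=A(R,X_+,X_-,\sigma,h,\xi)$ is formed
by adjoining to $R$ two variables with
\begin{align}
X_{\pm}r&=\sigma^{\pm1}(r)X_{\pm}\qquad(r\in R),\label{lin}\\
X_+X_--\xi X_-X_+&=h.\label{quad}
\end{align}
The terminology is Jordan's \cite{Jo}. Familiar examples are
$U(\mathfrak{sl}_2)$ and $U_q(\mathfrak{sl}_2)$. In both of these $A$ is a
Hopf algebra, $R$ is a Hopf subalgebra, and
\begin{equation}\label{skew}
\Delta(X_\pm)=X_\pm\otimes r_\pm+l_\pm\otimes X_\pm
\qquad\text{with } l_\pm,r_\pm\in R.
\end{equation}
Brown and Macauley \cite{BM} determined all extensions of this kind, for
an arbitrary Hopf algebra $R$. The purpose of this note is to simplify the
proof of their theorem.

\subsection{Notation}\label{notation}
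From now on $R$ is a Hopf $k$-algebra, with structure maps $\Delta$,
$\varepsilon$, $S$ and with $\Delta(r)=\sum r_1\otimes r_2$; see \cite{Mo}
for background. The field is arbitrary and $S$ need not be bijective. We
write $G(R)$ for the group of grouplikes, $\Aut(R)$ for the group of
$k$-algebra automorphisms, $Z(-)$ for a centre, and
\[
P_{1,z}(R)=\{r\in R:\Delta(r)=r\otimes1+z\otimes r\}.
\]
A unit $u\in R$ gives the inner automorphism $\ad(u)(r)=uru^{-1}$. A
character, that is, an algebra map $\chi\colon R\to k$, gives the
\emph{winding automorphisms}
\[
\tau^l_\chi(r)=\sum\chi(r_1)r_2,\qquad \tau^r_\chi(r)=\sum r_1\chi(r_2).
\]
Juxtaposition of maps means composition, and $*$ means convolution.

\subsection{Main theorem}\label{main}
A change of variables (Lemma \ref{relabel}) turns \eqref{skew} into
\begin{equation}\label{normal}
\Delta(X_\pm)=X_\pm\otimes1+y_\pm\otimes X_\pm
\qquad\text{with } y_\pm\in G(R),
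\end{equation}
and for such variables the result reads as follows.

\begin{thrm}[Brown--Macauley]
Let $A=A(R,X_+,X_-,\sigma,h,\xi)$, let $y_\pm\in G(R)$ and put $z=y_+y_-$.
The Hopf structure of $R$ extends to one on $A$ satisfying \eqref{normal}
if and only if, for some character $\chi$ of $R$,
\begin{itemize}
\item[(a)] $\sigma=\tau^l_\chi=\ad(y_+)\tau^r_\chi$;
\item[(b)] $z\in Z(R)$ and $y_\pm\in Z(G(R))$;
\item[(c)] $\chi(y_+)=\chi(y_-)=\xi$;
\item[(d)] $h\in P_{1,z}(R)$.
\end{itemize}
\end{thrm}

The full statement, corresponding to \cite[Theorem 2.4]{BM}, is Theorem
\ref{proofmain}.

\subsection{Earlier work and comments}\label{comments}
(i) \textbf{Earlier proofs.} Hartwig \cite[Theorem 3.1]{Ha} settled the
affine commutative case by testing each of $\Delta$, $\varepsilon$ and $S$
against each relation. In \cite{BM} the relations are expanded under
$\Delta$ with all four unknowns $l_\pm,r_\pm$ present. The resulting
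nine-part lemma is used first to change the variables and then again to
prove necessity, while the calculations for sufficiency are omitted. For
group algebras there is also a construction by two applications of Panov's
theorem \cite{Pa}; see \cite{HL}.

The closest work, and the shortest treatment we know, is that of Bichon
and Garc\'{\i}a Iglesias \cite[Theorem 3.1, Corollary 3.3]{BG}, who allow
more general relations. They start from \eqref{normal}, so the reduction
from \eqref{skew} is not covered, and their written proof deals with the
coproduct and does not construct the antipode.

(ii) \textbf{The simplifications.} There are three.
\begin{itemize}
\item We change the variables first, before knowing that the new ones are
ambiskew. That they are ambiskew comes down to the fact that an inner
winding automorphism is trivial. This removes the analysis with four
unknowns.
\item The condition on a single variable is membership of a group
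$\Gamma$. Multiplication in $\Gamma$ gives the centrality of $r_+r_-$ and
of $z$, and division makes a separate check for $X_-$ unnecessary.
\item The antipode is never tested against a relation. Its existence
follows from the shape of \eqref{normal} alone.
\end{itemize}
Only two expansions in $A\otimes A$ remain, namely \eqref{one} and
\eqref{two}, and each serves both directions of the theorem. No result of
the papers above is assumed.

(iii) \textbf{What is borrowed.} Those two expansions are not new. They
occur in some form in \cite{Ha,BM}, and essentially as here in \cite{BG};
the saving is in the rest of the proof. The one-variable criterion in Lemma
\ref{key}(i),(iii) goes back to Panov \cite[Theorem 1.3]{Pa}. Up to
conventions, $\Gamma$ is the group of one-dimensional Yetter--Drinfeld
modules over $R$. Such modules, and relations of type \eqref{quad}, are
familiar from liftings of quantum linear spaces \cite{AS}. The substitution
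in Lemma \ref{relabel} is that of \cite{BM}. The geometric series in Lemma
\ref{antipode} is Takeuchi's device \cite{Ta}, \cite[Lemma 5.2.10]{Mo}.

(iv) \textbf{By-products.} The proof shows that the requirement
$y_\pm\in Z(G(R))$ follows from the other conditions, and that for
necessity $A$ need only be a bialgebra. Lemma \ref{antipode} also supplies
the antipode for the more general algebras of \cite[Theorem 3.1]{BG}.

\section{Hopf algebra structure}

\subsection{Iterated skew structure}\label{basis}
We recall the standard basis of $A$. Extend $\sigma$ to $B=R[X_+;\sigma]$
by $X_+\mapsto\xi X_+$. The rules $\delta(R)=0$ and
$\delta(X_+)=-\xi^{-1}h$ define a $\sigma^{-1}$-derivation of $B$, since
they send both $X_+r$ and $\sigma(r)X_+$ to $-\xi^{-1}hr$. The Ore
extension $B[X_-;\sigma^{-1},\delta]$ has the presentation \eqref{lin},
\eqref{quad}, so it is $A$. Hence the monomials $X_+^mX_-^n$ form a left
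$R$-basis of $A$, and their tensor products form a left $R\otimes R$-basis
of $A\otimes A$.

\subsection{The key lemma}\label{key}
Let $\Gamma$ be the set of pairs $(\alpha,y)\in\Aut(R)\times G(R)$ such
that
\begin{equation}\label{gamma}
\Delta\alpha=(\alpha\otimes\id)\Delta
\qquad\text{and}\qquad
\Delta\alpha=(\ad(y)\otimes\alpha)\Delta.
\end{equation}
Intertwining relations between automorphisms can be composed and inverted,
so $\Gamma$ \emph{is a subgroup of the direct product}
$\Aut(R)\times G(R)$.

\begin{lemma}
Let $\alpha\in\Aut(R)$ and $y\in G(R)$, and put $\chi=\varepsilon\alpha$.
\begin{enumerate}
\item $(\alpha,y)\in\Gamma$ if and only if
$\alpha=\tau^l_\chi=\ad(y)\tau^r_\chi$. In that case $y\in Z(G(R))$, and
$\alpha(g)=\chi(g)g$ for all $g\in G(R)$.
\item If $\alpha$ is inner, then $(\alpha,y)\in\Gamma$ if and only if
$\alpha=\id$ and $y\in Z(R)$.
\item Let $x\in A$ be such that $1,x$ are left independent over $R$ and
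$xr=\alpha(r)x$ for all $r\in R$. Put $D=x\otimes1+y\otimes x$. Then
$(\alpha,y)\in\Gamma$ if and only if $D\Delta(r)=\Delta(\alpha(r))D$ for
all $r\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Applying $\varepsilon\otimes\id$ to the first equation of
\eqref{gamma} and $\id\otimes\varepsilon$ to the second gives the two
formulas for $\alpha$. Conversely, these formulas give
\[
\Delta\alpha(r)=\sum\alpha(r_1)\otimes r_2
=\sum yr_1y^{-1}\chi(r_2)\otimes r_3
=\sum yr_1y^{-1}\otimes\alpha(r_2),
\]
which is \eqref{gamma}. At a grouplike $g$ they read
$\alpha(g)=\chi(g)g=\chi(g)ygy^{-1}$, and $\chi(g)\ne0$.

(ii) If $\alpha$ is inner then $\chi=\varepsilon$, so the condition in (i)
becomes $\alpha=\id=\ad(y)$.

(iii) Moving $x$ and $y$ to the right, we have
\begin{equation}\label{one}
D\Delta(r)=(\alpha\otimes\id)\Delta(r)\cdot(x\otimes1)
+(\ad(y)\otimes\alpha)\Delta(r)\cdot(y\otimes x).
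\end{equation}
As $x\otimes1$ and $y\otimes x$ are left independent over $R\otimes R$,
this equals $\Delta(\alpha(r))D$ exactly when both coefficients equal
$\Delta(\alpha(r))$.
\end{proof}

\subsection{Relabelling the variables}\label{relabel}

\begin{lemma}
Suppose that $A$ has a bialgebra structure which extends that of $R$ and
satisfies \eqref{skew}. Then $l_\pm,r_\pm\in G(R)$, and
$x_\pm=X_\pm r_\pm^{-1}$ are ambiskew variables for $A$ over $R$ which
satisfy \eqref{normal} with $y_\pm=l_\pm r_\pm^{-1}$.
\end{lemma}

\begin{proof}
In the right $A$-comodule $A/R$, the nonzero class $\overline{X}_\pm$ has
coaction $\overline{X}_\pm\otimes r_\pm$. The comodule axioms therefore say
that $r_\pm$ is grouplike. The left coaction does the same for $l_\pm$. So
$x_\pm$ is defined, satisfies \eqref{normal}, and obeys
\[
x_\pm r=\alpha_\pm(r)x_\pm,\qquad\text{where }
\alpha_\pm=\sigma^{\pm1}\ad(r_\pm^{-1}).
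\]
The monomials $x_+^mx_-^n$ form a left $R$-basis of $A$, being left
multiples of the $X_+^mX_-^n$ by units of $R$.

By Lemma \ref{key}(iii), $\Gamma$ contains both pairs $(\alpha_\pm,y_\pm)$,
and hence their product. But
\[
\alpha_+\alpha_-=\ad\bigl(r_-\sigma(r_+)\bigr)^{-1}
\]
is inner, so it is the identity by Lemma \ref{key}(ii). Thus
$\alpha_-=\alpha_+^{-1}$ and $r_-\sigma(r_+)\in Z(R)$. With
$\chi=\varepsilon\alpha_+$, Lemma \ref{key}(i) gives
$\sigma(r_+)=\alpha_+(r_+)=\chi(r_+)r_+$. So $c=r_-r_+$ is central in $R$,
and therefore equals its conjugate $r_+r_-$.

Since $gx_\pm=\chi(g)^{\mp1}x_\pm g$ for $g\in G(R)$, substituting
$X_\pm=x_\pm r_\pm$ in \eqref{quad} and dividing on the right by
$\chi(r_+)c$ yields
\[
x_+x_--\xi\chi(c)^{-1}x_-x_+=\chi(r_+)^{-1}hc^{-1}\in Z(R).
\]
Hence there is a natural homomorphism
\[
A\bigl(R,x_+,x_-,\alpha_+,\chi(r_+)^{-1}hc^{-1},\xi\chi(c)^{-1}\bigr)
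\longrightarrow A.
\]
It carries a left $R$-basis to a left $R$-basis, so it is an isomorphism.
\end{proof}

\subsection{The antipode}\label{antipode}

\begin{lemma}
Let $H$ be a bialgebra containing the Hopf algebra $R$ as a subbialgebra.
If $H$ is generated as an algebra by $R$ and elements $X_\pm$ satisfying
\eqref{normal}, then $H$ has an antipode extending that of $R$.
\end{lemma}

\begin{proof}
Let $F_n$ be the span of the words in elements of $R$ and the $X_\pm$ with
at most $n$ letters $X_\pm$. Then $F_0=R$ and $\bigcup_n F_n=H$. In each
term of the coproduct of such a word, either all the letters $X_\pm$ go to
the left factor or at least one goes to the right. So
\[
\Delta(F_n)\subseteq F_n\otimes R+F_{n-1}\otimes H\qquad(n\geq1).
\]
Work in the convolution algebra $\End_k(H)$, with identity
$e\colon a\mapsto\varepsilon(a)1$. If $f$ vanishes on $R$, then by
induction $f^{*(n+1)}=f^{*n}*f$ vanishes on $F_n$. The series
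$\sum_{n\ge0}f^{*n}$ is then finite on each element, and inverts $e-f$.
Thus every map which agrees with $e$ on $R$ is a unit.

Let $T\in\End_k(H)$ be any linear extension of the antipode of $R$. Both
$\id*T$ and $T*\id$ agree with $e$ on $R$, so both are units, and hence so
is $\id$. Its inverse is an antipode for $H$. On $R$ it is the convolution
inverse of the inclusion $R\to H$, so it agrees with the antipode of $R$.
\end{proof}

\subsection{Main theorem}\label{proofmain}

\begin{thrm}
Let $R$ be a Hopf $k$-algebra.
\begin{enumerate}
\item Take a character $\chi$ of $R$ and elements $y_\pm\in G(R)$ and
$h\in Z(R)$. Put $z=y_+y_-$, $\sigma=\tau^l_\chi$ and $\xi=\chi(y_+)$, and
assume \textup{(a)--(d)} of \textup{\ref{main}}. Then
$A=A(R,X_+,X_-,\sigma,h,\xi)$ has a Hopf structure which extends that of
$R$ and satisfies \eqref{normal}. Moreover\footnote{The inverse in this
formula is missing from the arXiv text of \cite[Theorem 2.4]{BM}.}
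\[
\varepsilon(X_\pm)=0,\qquad S(X_\pm)=-y_\pm^{-1}X_\pm,
\]
and the antipode of $A$ is bijective if that of $R$ is.
\item Let $A$ be an ambiskew algebra over $R$ with a Hopf structure, or
merely a bialgebra structure, which extends that of $R$ and satisfies
\eqref{skew}. Then, in the variables $X_\pm r_\pm^{-1}$, it is one of the
Hopf algebras of \textup{(i)}.
\end{enumerate}
\end{thrm}

\begin{proof}
Both parts rest on the following claim.

\emph{For any ambiskew algebra $A$ over $R$ and any $y_\pm\in G(R)$, the
coproduct of $R$ extends to an algebra map $A\to A\otimes A$ satisfying
\eqref{normal} if and only if \textup{(a)--(d)} hold.}

Condition (a) forces $\chi=\varepsilon\sigma$, so we fix this character.
The extension exists exactly when the relations \eqref{lin} and
\eqref{quad} are preserved by $r\mapsto\Delta(r)$ and
$X_\pm\mapsto D_\pm=X_\pm\otimes1+y_\pm\otimes X_\pm$.

By Lemma \ref{key}(iii), \eqref{lin} is preserved if and only if $\Gamma$
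contains $(\sigma,y_+)$ and $(\sigma^{-1},y_-)$. Since $\Gamma$ is a group,
this happens if and only if it contains $(\sigma,y_+)$ and the product
$(\id,z)$. By Lemma \ref{key}(i),(ii), that is equivalent to (a) and (b).

Assume (a) and (b), and write $[u,v]=uv-\xi vu$. As $y_+$ and $y_-$
commute, bilinearity gives
\begin{equation}\label{two}
\begin{split}
[D_+,D_-]&=h\otimes1+z\otimes h+[X_+,y_-]\otimes X_-+[y_+,X_-]\otimes X_+\\
&=h\otimes1+z\otimes h+(\chi(y_-)-\xi)\,y_-X_+\otimes X_-\\
&\qquad\qquad+(\chi(y_+)-\xi)\,X_-y_+\otimes X_+.
\end{split}
\end{equation}
Relation \eqref{quad} is preserved if and only if this equals $\Delta(h)$,
an element of $R\otimes R$. By \ref{basis}, that is equivalent to (c) and
(d). The claim is proved.

(i) The claim provides $\Delta$. Applying $\varepsilon\otimes\varepsilon$
to the equation in (d) gives $\varepsilon(h)=0$, so $\varepsilon$ extends
to a character of $A$ with $\varepsilon(X_\pm)=0$. Coassociativity and the
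counit laws are equalities of algebra maps. They hold on $R$, and they hold
on $X_\pm$ because $y_\pm$ is grouplike. So $A$ is a bialgebra, and it is a
Hopf algebra by Lemma \ref{antipode}.

The antipode axiom at $X_\pm$ reads $S(X_\pm)+y_\pm^{-1}X_\pm=0$. Hence
$S^2(X_\pm)=y_\pm^{-1}X_\pm y_\pm=\xi^{\pm1}X_\pm$, and so
\[
S^2(rX_+^mX_-^n)=\xi^{m-n}S^2(r)X_+^mX_-^n\qquad(r\in R).
\]
By \ref{basis}, $S$ is therefore bijective on $A$ if it is bijective on
$R$.

(ii) By Lemma \ref{relabel} the new variables are ambiskew and satisfy
\eqref{normal}. The claim, applied to this presentation, gives (a)--(d).
\end{proof}

When \eqref{normal} holds from the start we have $r_\pm=1$, so no change of
variables occurs and we obtain Theorem \ref{main}.

\begin{thebibliography}{BM}

\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{Lifting of
quantum linear spaces and pointed Hopf algebras of order $p^3$}, J. Algebra
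\textbf{209} (1998), 658--691.

\bibitem[BG]{BG} J. Bichon and A. Garc\'{\i}a Iglesias, \emph{Hopf--Galois
structures on ambiskew polynomial rings}, J. Noncommut. Geom. \textbf{15}
(2021), 1409--1431. Cited from arXiv:1910.14363.

\bibitem[BM]{BM} K.A. Brown and M. Macauley, \emph{Ambiskew Hopf algebras},
arXiv:1112.3528.

\bibitem[Ha]{Ha} J.T. Hartwig, \emph{Hopf structures on ambiskew polynomial
rings}, J. Pure Appl. Algebra \textbf{212} (2008), 863--883. Cited from
arXiv:math/0510375.

\bibitem[HL]{HL} C. Hatipo\u{g}lu and C. Lomp, \emph{Iterated Hopf Ore
extensions over group rings}, arXiv:2602.10850.

\bibitem[Jo]{Jo} D.A. Jordan, \emph{Down-up algebras and ambiskew
polynomial rings}, J. Algebra \textbf{228} (2000), 311--346.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on
rings}, CBMS Regional Conference Series in Mathematics 82, Amer. Math.
Soc., 1993.

\bibitem[Pa]{Pa} A.N. Panov, \emph{Ore extensions of Hopf algebras}, Math.
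Notes \textbf{74} (2003), 401--410.

\bibitem[Ta]{Ta} M. Takeuchi, \emph{Free Hopf algebras generated by
coalgebras}, J. Math. Soc. Japan \textbf{23} (1971), 561--582.

\end{thebibliography}

\end{document}
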